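\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\SLE}{SLE}
\DeclareMathOperator{\hSLE}{hSLE}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\BS}{\mathbb{S}}
\newcommand{\hP}{\widehat{\mathbb{P}}}

\begin{document}

\title{Boundary Visits of Hypergeometric SLE and Reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that $\hSLE_\kappa(\nu)$ is reversible for $\kappa\in(4,8)$ and $\nu>\frac\kappa2-6$. This contains a theorem of Liu, who treated $\nu>-2$ by coupling two curves with a Gaussian free field. Our proof uses one curve and no field. We cut the curve at its first and last visits to the interval between the force points. The two outer pieces have a symmetric joint law, and the inner piece is an $\SLE_\kappa(\nu+2)$. We also give a short proof of Liu's decomposition theorem, which is no longer needed for reversibility.
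\end{abstract}

\tableofcontents

\section{Introduction}

Schramm's $\SLE_\kappa$~\cite{Sch} is a conformally invariant random curve between two boundary points of a simply connected domain. Its definition favors one endpoint, yet its law does not: this was shown by Zhan~\cite{Zha08} for $\kappa\le4$ and by Miller and Sheffield~\cite{MS3} for $\kappa\in(4,8)$. The latter work also covers $\SLE_\kappa(\rho)$ with the force point next to the starting point.

Hypergeometric SLE has two force points $x<y$ on one side of the curve. It first arose in~\cite{Zha10}, under the name intermediate SLE, as the time reversal of $\SLE_\kappa(\rho)$. Larger families were defined by Qian~\cite{Qia} and Wu~\cite{Wu}. We follow the conventions of~\cite{Wu}.

Liu~\cite{Liu} established two results on this process for $\kappa\in(4,8)$. The first describes the curve up to the time at which it passes $y$.

\begin{theorem}[Liu]\label{thm::decom}
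Let $\kappa\in(4,8)$, $\nu>\frac\kappa2-6$ and $0<x<y$. Let $\eta$ be an $\hSLE_\kappa(\nu)$ in $(\HH;0,x,y,\infty)$, and let $\tau$ be its first visit to $(y,\infty)$. Then $\eta(\tau)$ has a density proportional to
\begin{equation}\label{eqn::density}
u^{-\frac4\kappa}(u-x)^{-\frac{2\nu+4}{\kappa}}(u-y)^{\frac{2\nu+12-2\kappa}{\kappa}},\qquad u>y.
\end{equation}
Given $\eta(\tau)=u$, the curve $\eta[0,\tau]$ is an $\SLE_\kappa(\nu+2,\kappa-6-\nu,-4)$ with force points $x,y,u$.
\end{theorem}

The second result is reversibility for $\nu>-2$. Our main purpose is to give a simpler proof of it. The proof also covers a larger range of $\nu$.

\begin{theorem}\label{thm::rev}
Let $\kappa\in(4,8)$, $\nu>\frac\kappa2-6$ and $0<x<y$, and put $\psi(z)=1/\overline z$. If $\eta$ is an $\hSLE_\kappa(\nu)$ in $(\HH;0,x,y,\infty)$, then the time reversal of $\psi(\eta)$ is an $\hSLE_\kappa(\nu)$ in $(\HH;0,\psi(y),\psi(x),\infty)$.
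\end{theorem}

For $\nu\ge\frac\kappa2-4$ the curve avoids $[x,y]$, and the theorem is due to Wu~\cite{Wu}, who used an explicit density with respect to $\SLE_\kappa$. For smaller $\nu$ the curve can touch $[x,y]$, and this density no longer describes it. Liu's argument starts from Theorem~\ref{thm::decom}, couples $\eta$ and a second curve with a Gaussian free field, and computes the law of the second curve and the conditional law of $\eta$ given it. The second curve is a weighted $\SLE_\kappa(\nu)$, which explains the condition $\nu>-2$. To our knowledge, the case $\nu<-2$ has not been stated before. A related result is Yu's description~\cite{Yu} of the time reversal of $\SLE_\kappa(\underline\rho)$ with many force points, obtained by imaginary geometry. We do not use it.

Our observation is that Wu's density still describes the two ends of the curve, before the first visit and after the last visit to $[x,y]$. Their joint law is therefore symmetric. What lies between them is an $\SLE_\kappa(\nu+2)$, which is reversible. Apart from basic properties of the curves, the inputs are the restriction martingale of~\cite{LSW} and the theorem of Miller and Sheffield, on which~\cite{Liu} also relies.

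Growing a curve from both ends and exchanging the order of growth is the method of Dub\'edat~\cite{Dub} and Zhan~\cite{Zha08}. Measures that are grown partly from each end are compared in~\cite{LY}, and the two ends of a non-simple $\SLE_\kappa$ serve as a commuting pair in~\cite{Zha19}. Here we alternate between two ways of exchanging the order, one away from $[x,y]$ and one near it.

The remaining sections are as follows.
\begin{itemize}
\item Section~\ref{sec::pre} fixes notation and states the known facts that we use.
\item Section~\ref{sec::decom} proves Theorem~\ref{thm::decom} by running the martingale argument of~\cite{Liu} in the opposite direction, which shortens the computation.
\item Section~\ref{sec::rev} proves Theorem~\ref{thm::rev}. It does not depend on Section~\ref{sec::decom}.
\end{itemize}
Throughout, $\kappa\in(4,8)$, $\rho:=\nu+2>\frac\kappa2-4$ and $\rho^*:=\kappa-4-\rho$. The open disc with center $z$ and radius $r$ is $B(z,r)$.

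\section{Preliminaries}\label{sec::pre}

\subsection{Curve space}
Curves are taken modulo reparameterization, with the uniform distance induced by the spherical metric. Marked boundary points are prime ends. The letter $K$ denotes an initial segment of a curve and $\beta$ a terminal segment. We think of $\beta$ as growing backward from the target, and we stop it at stopping times of the reversed curve.

\subsection{Loewner chain and $\SLE$}
For a curve $\eta$ from $0$ to $\infty$ in $\HH$, we write $W$ for its driving function and $g_t$ for its Loewner maps, so that $\partial_tg_t(z)=2/(g_t(z)-W_t)$. The choice $W=\sqrt\kappa B$, with $B$ a standard Brownian motion, gives $\SLE_\kappa$.

Let $\BS_c$ be the law of $\SLE_\kappa$ from $a$ to $b$ in the configuration $c=(D;a,b)$. Removing $K$, $\beta$ or both leaves a configuration $c_K$, $c_\beta$ or $c_{K,\beta}$, whose endpoints are the current tips. As $\SLE_\kappa$ is reversible~\cite{MS3}, it has the domain Markov property at both ends. Under $\BS_c$, the rest of the curve has law $\BS_{c_K}$ given $K$, and law $\BS_{c_\beta}$ given $\beta$.

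We recall the restriction martingale; see \cite[Section 5]{LSW} and~\cite{LW}, and \cite[Section 3]{LY} for the two-ended form. Let $c=(\HH;0,\infty)$, fix $\beta$, and let $\phi_0$ map $c_\beta$ onto $c$. While $K_t=\eta[0,t]$ is disjoint from $\beta$, put $\phi_t=\tilde g_t\circ\phi_0\circ g_t^{-1}$, where $\tilde g_t$ is the Loewner map of $\phi_0(K_t)$. Near $W_t$, and near any real point that $g_t(\beta)$ neither hits nor cuts off, $\phi_t(z)$ is analytic in $z$ and $C^1$ in $t$. Define
\[
L(K_t,\beta):=\left(\frac{\phi_t'(W_t)}{\phi_0'(0)}\,
e^{\frac{3\kappa-8}{2}\mu(K_t,\beta)}\right)^{\frac{6-\kappa}{2\kappa}},
\qquad \mu(K_t,\beta)=-\frac13\int_0^tS\phi_s(W_s)\,ds.
\]
Here $S$ is the Schwarzian derivative, and $\mu$ is the Brownian loop measure of the loops in $\HH$ that meet both segments. The factor $\phi_t'(W_t)/\phi_0'(0)$ equals $H_{K_t,\beta}H_{\emptyset,\emptyset}/(H_{K_t,\emptyset}H_{\emptyset,\beta})$, where $H_{K,\beta}$ is the boundary Poisson kernel between the endpoints of $c_{K,\beta}$; local coordinates at the endpoints cancel in this ratio. So $L$ is symmetric in the two ends. If $K$ and $\beta$ are stopped so as to stay in disjoint closed sets, then
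\begin{equation}\label{eqn::L}
\BS_{c_\beta}(dK)=L(K,\beta)\,\BS_c(dK),\qquad
\BS_{c_K}(d\beta)=L(K,\beta)\,\BS_c(d\beta).
\end{equation}

The local martingales that we use as densities are continuous and positive along every path, up to and including the time considered. They are therefore true densities: stop when the martingale leaves $[1/n,n]$, and let $n\to\infty$.

\subsection{Hypergeometric $\SLE$}
Let $F(z)={}_2F_1\big(\frac{2\rho}\kappa,1-\frac4\kappa,\frac{2\rho+4}\kappa;z\big)$. Euler's integral can be written as
\begin{equation}\label{eqn::euler}
F(z)=C\int_1^\infty k(v,z)\,dv,\qquad
k(v,z):=v^{-\frac4\kappa}(v-z)^{-\frac{2\rho}\kappa}(v-1)^{-\frac{2\rho^*}\kappa},
\end{equation}
with a constant $C>0$. The integrable function $k(v,0)+k(v,1)$ dominates $k(v,z)$ for $z\in[0,1]$. Hence $F$ is continuous and positive on $[0,1]$.

The $\hSLE_\kappa(\nu)$ in $(\HH;0,x,y,\infty)$, where $x=0^+$ is allowed, is driven by
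\begin{equation}\label{eqn::sde}
dW=\sqrt\kappa\,dB+\left(\frac{\rho}{W-V^x}-\frac{\rho}{W-V^y}
-\kappa\frac{F'(Z)}{F(Z)}\frac{1-Z}{V^y-W}\right)dt,\qquad
Z:=\frac{V^x-W}{V^y-W},
\end{equation}
where $dV^j=2\,dt/(V^j-W)$ and $V_0^j=j$ for $j\in\{x,y\}$. These equations hold in integrated form, with $V^x\ge W$, and the set of times at which $V^x=W$ is Lebesgue null. From the time $\tau$ at which $V^y=W$, the curve continues as an $\SLE_\kappa$.

We write $\PP_c$ for this law in a marked configuration $c=(D;a,x,y,b)$. We write $\hP_c$ for the law of the curve whose time reversal is an $\hSLE_\kappa(\nu)$ from $b$ to $a$ with force points $y,x$. Theorem~\ref{thm::rev} asserts that $\PP_c=\hP_c$. In $c_K$, the point $x$ is replaced by the furthest point of $[x,y]$ reached by $K$, if there is one. A configuration from which $[x,y]$ has been cut off is called unmarked, and for it we set $\PP_c=\hP_c=\BS_c$. We need three facts.

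\begin{itemize}
\item[(H1)] The process is a continuous curve tending to $\infty$, with the domain Markov property. Almost surely $\tau<\infty$ and $\eta(\tau)>y$. See~\cite[Section 3]{Wu}.

\item[(H2)] By~\eqref{eqn::euler}, $|(1-z)F'(z)|\le\frac{2|\rho|}{\kappa}F(z)$. So the drift in~\eqref{eqn::sde} differs from that of $\SLE_\kappa(\rho)$ with force point $x$ by at most $3|\rho|/(V^y-W)$. By Girsanov's theorem, \eqref{eqn::sde} has uniqueness in law, and the two processes are locally equivalent before $\tau$. Stopped on leaving a fixed disc, their total variation distance tends to $0$ as $y\to\infty$.

\item[(H3)] Let $c=(\HH;0,x,y,\infty)$ with $x>0$, and suppose that $K$ and $\beta$ avoid $[x,y]$. Let $f$ map the component of $\HH\setminus(K\cup\beta)$ adjacent to $[x,y]$ conformally onto $\HH$. Put $z=x'/y'$ if $c_{K,\beta}$ is conformally equivalent to $(\HH;0,x',y',\infty)$, and $z=1$ if $[x,y]$ has been cut off. Define
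\[
M(K,\beta):=\left(\frac{f'(x)f'(y)}{(f(y)-f(x))^2}\right)^{\theta}z^{\rho/\kappa}F(z),
\qquad \theta:=\frac{\rho(\rho+4-\kappa)}{4\kappa}.
\]
Until an $\SLE_\kappa$ meets $[x,y]$, the process $M(K_t,\emptyset)$ is a continuous positive local martingale, constant from time $\tau$ on. Weighting by it produces the drift in~\eqref{eqn::sde}; see~\cite[Section 3]{Wu}. Ratios of values of $M$ are conformally invariant, and $M$ treats the two ends alike. Hence
\begin{equation}\label{eqn::M}
\PP_{c_\beta}(dK)=\frac{M(K,\beta)}{M(\emptyset,\beta)}\,\BS_{c_\beta}(dK),\qquad
\hP_{c_K}(d\beta)=\frac{M(K,\beta)}{M(K,\emptyset)}\,\BS_{c_K}(d\beta),
\end{equation}
provided the growing segment is stopped before it meets $[x,y]$. For example, it may be stopped on hitting a closed neighborhood of $[x,y]$, and run to its end if it never does so.
\end{itemize}

\subsection{$\SLE_\kappa(\underline\rho)$ process}\label{sec::rho}
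The $\SLE_\kappa(\rho_1,\dots,\rho_n)$ is driven by $dW=\sqrt\kappa\,dB+\sum_i\rho_i\,dt/(W-V^i)$, where the force points $V^i$ follow the Loewner flow. The following facts about a single force point $x$ of weight $\rho$ are in~\cite{MS1}. The equation has uniqueness in law and generates a continuous curve tending to $\infty$. If $\rho\ge\frac\kappa2-2$ and $x>0$, the curve avoids $[x,\infty)$. If $\rho<\frac\kappa2-2$ and $x=0^+$, it hits both $(-\infty,0)$ and $(0,\infty)$ at arbitrarily small times.

\begin{theorem}[{\cite[Theorem 1.2]{MS3}}]\label{thm::MS}
Let $\kappa\in(4,8)$ and $\rho\ge\frac\kappa2-4$. The time reversal of an $\SLE_\kappa(\rho)$ from $a$ to $b$ with force point $a^+$ is an $\SLE_\kappa(\rho)$ from $b$ to $a$, with force point next to $b$ on the same boundary arc.
\end{theorem}

In particular, this curve never returns to its starting point.

\section{Proof of Theorem~\ref{thm::decom}}\label{sec::decom}

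Sample $u$ with density proportional to~\eqref{eqn::density}. Given $u$, let $\eta$ be an $\SLE_\kappa(\rho,\rho^*,-4)$ with force points $x,y,u$, run until $\tau$. We show that $\eta$ is an $\hSLE_\kappa(\nu)$ and that $\eta(\tau)=u$.

\begin{proof}[Proof of Theorem~\ref{thm::decom}]
Let $\PP^*$ be the law of $\SLE_\kappa(\rho,\rho^*)$ with force points $x,y$. Let $\tau_n=n\wedge\inf\{t:V_t^y-W_t\le1/n\}$, and define
\[
N_t(u):=g_t'(u)\,(g_t(u)-W_t)^{-\frac4\kappa}(g_t(u)-V_t^x)^{-\frac{2\rho}\kappa}(g_t(u)-V_t^y)^{-\frac{2\rho^*}\kappa}.
\]
Note that $N_0(u)$ is~\eqref{eqn::density}. Under $\PP^*$, It\^o's formula gives
$dN_t(u)=\frac{4N_t(u)}{\sqrt\kappa\,(g_t(u)-W_t)}\,dB_t$, as in~\cite{SW}. So, up to time $\tau_n$, the law of $\eta$ given $u$ is $\PP^*$ weighted by $N(u)/N_0(u)$. The marginal law of $\eta$ is then $\PP^*$ weighted by $N/N_0$, where, by~\eqref{eqn::euler},
\[
N_t:=\int_y^\infty N_t(u)\,du=C^{-1}(V_t^y-W_t)^{\frac4\kappa-1}F(Z_t).
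\]
This weighting adds $\frac{4-\kappa}{W-V^y}-\kappa\frac{F'(Z)}{F(Z)}\frac{1-Z}{V^y-W}$ to the drift. Since $\rho^*+4-\kappa=-\rho$, we obtain~\eqref{eqn::sde}. Thus $\eta$ is an $\hSLE_\kappa(\nu)$ up to time $\tau$.

Fix $w>y$. By Bayes' rule, the conditional probability of $\{u>w\}$ given $\eta[0,t]$, for $t=\tau_n$, is
\[
\frac1{N_t}\int_w^\infty N_t(u)\,du=\frac{C}{F(Z_t)}\int_{r_t}^\infty k(v,Z_t)\,dv,
\qquad r_t:=\frac{g_t(w)-W_t}{V_t^y-W_t}.
\]
As $t\uparrow\tau$, the ratio $r_t$ tends to $\infty$ if $\eta(\tau)<w$. It tends to $1$ if $\eta(\tau)>w$, by the usual comparison of harmonic measures. By the domination noted after~\eqref{eqn::euler}, the conditional probability tends to $0$ in the first case and to $1$ in the second. This holds for all rational $w>y$, so $u=\eta(\tau)$ almost surely.
\end{proof}

\section{Proof of Theorem~\ref{thm::rev}}\label{sec::rev}

Let $c^0=(\HH;0,x,y,\infty)$. By scaling we may assume that $xy=1$. Let $U_r$ be the closed spherical $r$-neighborhood of $[x,y]$, so that $\psi(U_r)=U_r$. Fix $\delta>0$ with $0,\infty\notin U_\delta$. Let $c$ be $c^0$, or a configuration obtained from $c^0$ by removing an initial segment whose tip is not on $[x,y]$. We define a law $\QQ_c$ on curves in two steps.
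\begin{itemize}
\item Grow $\beta$ backward under $\hP_c$ until it hits $U_\delta$, or to the end if it never does.
\item Sample the rest of the curve forward from $\PP_{c_\beta}$.
\end{itemize}
If $c$ is unmarked, then $\QQ_c=\BS_c=\PP_c$. The main step of the proof is the following.

\begin{lemma}\label{lem::hybrid}
We have $\QQ_{c^0}=\PP_{c^0}$.
\end{lemma}

We deduce it from an auxiliary lemma, which handles one forward step.

\begin{lemma}\label{lem::step}
Let $c$ be marked, with starting point $a$. Consider either of the following cases:
\begin{itemize}
\item[(i)] $a\notin U_{\delta/3}$, and $T$ is the hitting time of $U_{\delta/3}$;
\item[(ii)] $a\in U_{\delta/3}$, and $T$ is the first time at distance $\delta/2$ from $[x,y]$.
\end{itemize}
Then $K=\eta[0,T]$ has the same law under $\QQ_c$ as under $\PP_c$. Under $\QQ_c$, on $\{T<\infty\}$, the rest of the curve has conditional law $\QQ_{c_K}$ given $K$.
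\end{lemma}

\begin{proof}
Map $c$ to the half-plane, and call its marked points $0,x,y,\infty$ again. Under $\QQ_c$, on $\{T<\infty\}$, the part between $K$ and $\beta$ has conditional law $\PP_{c_{K,\beta}}$, by the Markov property of $\PP_{c_\beta}$. So it suffices to prove that
\begin{equation}\label{eqn::commute}
\hP_c(d\beta)\,\PP_{c_\beta}(dK)=\PP_c(dK)\,\hP_{c_K}(d\beta).
\end{equation}
On $\{T=\infty\}$, both sides are read as laws of the whole curve.

\medskip
\noindent\emph{Case (i).} The two segments may touch each other, but they avoid $[x,y]$. By~\eqref{eqn::M}, the two sides of~\eqref{eqn::commute} are $\BS_c(d\beta)\BS_{c_\beta}(dK)$ and $\BS_c(dK)\BS_{c_K}(d\beta)$, each weighted by $M(K,\beta)/M(\emptyset,\emptyset)$. (On $\{T=\infty\}$, each weight is $M(\eta,\emptyset)/M(\emptyset,\emptyset)$.) The two unweighted measures agree, since each is the joint law of the two segments of a single $\SLE_\kappa$.

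\medskip
\noindent\emph{Case (ii).} Now $K$ may hit $[x,y]$, but $K$ and $\beta$ stay in disjoint closed sets. Fix $\beta$. When $W_t\ne V_t^x$, let $m_t$ be the density at $\beta$ of $\hP_{c_{K_t}}$ with respect to $\BS_{c_{K_t}}$, given by~\eqref{eqn::M} applied in $c_{K_t}$. For $t\ge\tau$, let $m_t=1$. Put
\[
\Lambda_t:=L(K_t,\beta)\,m_t/m_0 .
\]
By~\eqref{eqn::L}, $\hP_{c_K}(d\beta)=\Lambda_T\,\hP_c(d\beta)$. It remains to show that
\begin{equation}\label{eqn::goal}
\PP_{c_\beta}(dK)=\Lambda_T\,\PP_c(dK).
\end{equation}

Before the curve meets $[x,y]$, \eqref{eqn::L} and~\eqref{eqn::M} show that the density of $\PP_{c_\beta}$ with respect to $\PP_c$ is
\[
\frac{M(K_t,\beta)}{M(\emptyset,\beta)}\,L(K_t,\beta)\,\frac{M(\emptyset,\emptyset)}{M(K_t,\emptyset)}=\Lambda_t .
\]
If $\beta$ hits $(0,x)$, it separates $K$ from $[x,y]$, and~\eqref{eqn::goal} follows. So suppose that $\beta$ avoids $[0,y]$. We apply the last computation from every rational time at which $W\neq V^x$, and from time $\tau$. This gives:
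\begin{itemize}
\item[$(*)$] On each interval where $W\ne V^x$, and after $\tau$, the process $\Lambda$ is a local martingale under $\PP_c$, and weighting by it gives the dynamics of $\PP_{c_\beta}$.
\end{itemize}

We must check that nothing happens at the times when $W=V^x$. The map $\phi_t$ is analytic near $[W_t,V_t^y]$. Write $\phi_t[v,w]=(\phi_t(w)-\phi_t(v))/(w-v)$, which is smooth and positive there, including at $v=w$. For $t<\tau$, the definition of $M$ gives
\[
m_t=\left(\frac{\phi_t'(V_t^x)\,\phi_t'(V_t^y)}{\phi_t[V_t^x,V_t^y]^2}\right)^{\theta}
s_t^{\rho/\kappa}\,\frac{F(s_tZ_t)}{F(Z_t)},
\qquad s_t:=\frac{\phi_t[W_t,V_t^x]}{\phi_t[W_t,V_t^y]} .
\]
This expression has no singularity at $W_t=V_t^x$, and we use it to define $m_t$ at such times. It tends to $1$ as $t\uparrow\tau$, because $V_t^y-W_t\to0$ and $F$ is continuous and positive on $[0,1]$. So $\Lambda$ is continuous and positive on $[0,T]$ along every path.

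Under $\PP_c$, the finite variation parts of $W,V^x,V^y$ are absolutely continuous before $\tau$. By It\^o's formula, the same is true of $\Lambda$, $\phi_t(W_t)$, $\phi_t(V_t^x)$ and $\phi_t(V_t^y)$. Their drifts are thus determined by their values off the Lebesgue null set $\{W=V^x\}$, where $(*)$ applies. Hence $\Lambda$ has no drift before $\tau$, and by continuity at $\tau$ it is a local martingale on $[0,T]$. Weighting by $\Lambda$ keeps the drifts absolutely continuous. So, by $(*)$ again, under the weighted law the three images under $\phi_t$ solve~\eqref{eqn::sde}, in the capacity time of $\phi_0(K_t)$. Uniqueness in law gives~\eqref{eqn::goal}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem::hybrid}]
Apply cases (i) and (ii) of Lemma~\ref{lem::step} alternately, at successive times $T_1<T_2<\cdots$. Each step ends at a point off $[x,y]$, and unmarked configurations need no argument. By induction, $\eta[0,T_n]$ has the same law under $\QQ_{c^0}$ as under $\PP_{c^0}$, for every $n$. A continuous curve tending to $\infty$ crosses $U_{\delta/2}\setminus U_{\delta/3}$ only finitely often. So $\PP_{c^0}[T_n=\infty]\to1$, and the two laws agree.
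\end{proof}

Let $\alpha_\delta$ be the part of $\eta$ up to its first visit to $U_\delta$, and $\beta_\delta$ the part from its last visit on. Define $\alpha$ and $\beta$ in the same way with $[x,y]$ in place of $U_\delta$. If there is no visit, the segments are the whole curve. Then $(\alpha_\delta,\beta_\delta)\to(\alpha,\beta)$ as $\delta\to0$. When $\eta$ meets $[x,y]$, let $p$ and $q$ be the tips of $\alpha$ and $\beta$, and let $\gamma$ be the part of $\eta$ between them. The next lemma identifies $\gamma$.

\begin{lemma}\label{lem::middle}
Under $\PP_{c^0}$, on the event that $\eta$ meets $[x,y]$, we have $p<q$. Given $(\alpha,\beta)$, the curve $\gamma$ is an $\SLE_\kappa(\rho)$ from $p$ to $q$ with force point $p^+$, in the component of $\HH\setminus(\alpha\cup\beta)$ adjacent to $(p,q)$.
\end{lemma}

\begin{proof}
By (H2), the event is null unless $\rho<\frac\kappa2-2$. Condition on $\alpha$ and map it out, so that $p=0$; we keep the names $y,q,\beta,\beta_\delta,\gamma$ for the images. Let $\delta\to0$ along a sequence. Let $\Omega_\delta$ be the component of $\HH\setminus\beta_\delta$ adjacent to $[0,y]$, and let $G_\delta:\Omega_\delta\to\HH$ be the conformal map sending $0$, $y$ and the tip of $\beta_\delta$ to $0$, $1$ and $\infty$. Let $\xi_\delta$ be the image under $G_\delta$ of the part of $\eta$ between $\alpha$ and $\beta_\delta$.

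By Lemma~\ref{lem::hybrid} and the Markov property, $\xi_\delta$ is independent of $(\alpha,\beta_\delta)$ and is an $\hSLE_\kappa(\nu)$ in $(\HH;0,0^+,1,\infty)$. In particular, its law does not depend on $\delta$. It avoids $1$ by (H1). By (H2) and Section~\ref{sec::rho}, it starts by hitting both half-lines without returning to $0$. An arc joining the two half-lines then shields $0$, so it never returns to $0$. It follows that $0<q<y$.

\medskip
\noindent\emph{The maps $G_\delta$.}
Let $D_0$ and $D_1$ be the components of $\HH\setminus\beta$ adjacent to $[0,q)$ and to $(q,y]$. The curve $\beta$ visits $q$ only at its tip. So these are the only components with $q$ on their boundary, and $q$ is a single prime end of each. Choose conformal maps $\Phi_j:\HH\to D_j$ with $\Phi_j(\infty)=q$, $\Phi_0(0)=0$, $\Phi_0'(0)=1$ and $\Phi_1(0)=y$.

The piece $\beta\setminus\beta_\delta$ shrinks to $q$. Hence $G_\delta\circ\Phi_j$ extends by reflection to a univalent function on $B(0,R_\delta)$, with $R_\delta\to\infty$. This function sends $0$ to $j$ and omits the value $1-j$. By Koebe's quarter theorem, its derivative at $0$ is at most $4/R_\delta$. Put $\lambda_\delta=G_\delta'(0)$. Koebe's distortion theorem now gives
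\begin{equation}\label{eqn::koebe}
G_\delta\to j\ \text{ on }D_j,\qquad \lambda_\delta\to0,\qquad
\lambda_\delta^{-1}\,G_\delta\circ\Phi_0\to\mathrm{id}\ \text{ locally uniformly on }\overline\HH.
\end{equation}

\noindent\emph{The curve $\gamma$ visits $q$ only at its end.}
The point $G_\delta(q)$ is the last point of $[0,1]$ visited by $\xi_\delta$. Let $d_\delta$ be the distance from $\{0,1\}$ to the part of $\xi_\delta$ after its first visit to that point. Then $d_\delta>0$ almost surely, and the law of $d_\delta$ does not depend on $\delta$.

Suppose that $\gamma$ contains a loop from $q$ to $q$. For each $\delta$, the times at which $\xi_\delta$ is real form a closed nowhere dense set. By Baire's theorem, the loop contains a point $z\in\bigcap_\delta\Omega_\delta$. This point lies in $D_0\cup D_1$, because every other component of $\HH\setminus\beta$ is already cut off by some $\beta_\delta$. So~\eqref{eqn::koebe} forces $d_\delta\to0$, which has probability zero.

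\medskip
\noindent\emph{The law of $\gamma$.}
By the previous step, each proper initial segment of $\gamma$ avoids $\beta\setminus\beta_\delta$ for small $\delta$. So $\zeta:=\Phi_0^{-1}(\gamma)$ is a curve in $\overline\HH$ that reaches $\infty$ exactly at its end. Stop all curves on leaving $B(0,R)$. For almost every $R$, \eqref{eqn::koebe} shows that the stopped curve $\xi_\delta/\lambda_\delta$ converges almost surely to the stopped curve $\zeta$.

Given $(\alpha,\beta_\delta)$, the curve $\xi_\delta/\lambda_\delta$ is an $\hSLE_\kappa(\nu)$ with force points $0^+$ and $1/\lambda_\delta\to\infty$. By (H2), its stopped conditional law converges to that of $\SLE_\kappa(\rho)$ with force point $0^+$. Letting $R\to\infty$, we see that $\zeta$ is such an $\SLE_\kappa(\rho)$, independent of every $(\alpha,\beta_\delta)$ and hence of $(\alpha,\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm::rev}]
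Applying $\psi$ and reversing time exchanges $\PP_{c^0}$ and $\hP_{c^0}$, and preserves $\BS_{c^0}$ and the sets $U_\delta$. By Lemma~\ref{lem::hybrid} and~\eqref{eqn::M}, the law of $(\alpha_\delta,\beta_\delta)$ under $\PP_{c^0}$ is its law under $\BS_{c^0}$ weighted by $M(\alpha_\delta,\beta_\delta)/M(\emptyset,\emptyset)$. This description is symmetric in the two ends, so it holds under $\hP_{c^0}$ as well. Letting $\delta\to0$, we find that $(\alpha,\beta)$ has the same law under $\PP_{c^0}$ and $\hP_{c^0}$.

If $\eta$ avoids $[x,y]$, then $\alpha$ is the whole curve. Otherwise, condition on $(\alpha,\beta)$. By Lemma~\ref{lem::middle}, under $\PP_{c^0}$ the curve $\gamma$ is an $\SLE_\kappa(\rho)$ from $p$ to $q$. By symmetry, under $\hP_{c^0}$ it is the time reversal of an $\SLE_\kappa(\rho)$ from $q$ to $p$, in the same domain and with the force point on the same arc $(p,q)$. These two laws coincide by Theorem~\ref{thm::MS}. Therefore $\PP_{c^0}=\hP_{c^0}$.
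\end{proof}

\end{document}
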